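\documentclass[runningheads, orivec]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\tuple}{\vec}
\newcommand{\adom}{\mathrm{adom}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\chase}{\mathrm{chase}}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\UU}{\mathcal U}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\Src}{\mathbf S}
\newcommand{\Tgt}{\mathbf T}

\spnewtheorem{thm}{Theorem}{\bfseries}{\itshape}
\counterwithin{thm}{section}
\spnewtheorem{propo}[thm]{Proposition}{\bfseries}{\itshape}
\spnewtheorem{coro}[thm]{Corollary}{\bfseries}{\itshape}
\spnewtheorem{lem}[thm]{Lemma}{\bfseries}{\itshape}
\spnewtheorem{defin}[thm]{Definition}{\bfseries}{\itshape}

\begin{document}
\title{A Structural Characterization of Nested Dependencies in Data Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
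\titlerunning{A Structural Characterization of Nested Dependencies}
\institute{}
\maketitle

\begin{abstract}
A schema mapping specifies which target databases are acceptable translations of a source database. Ten Cate and Kolaitis characterized the mappings definable by tuple-generating dependencies (tgds) through their structural properties, and left open the case of nested tgds. The three properties shared by the standard mapping languages are known not to suffice for it.

This work shows that first order definability is the only missing condition. Over finite instances, a schema mapping is definable by finitely many nested tgds if and only if it is first order definable, is closed under target homomorphisms, admits universal solutions and allows conjunctive query rewriting.

The main step is a finite basis theorem: every set of source-to-target tgds whose premises and conclusions have bounded tree-depth is equivalent to a finite set of nested tgds. As a consequence, we also determine which plain second order tgds are equivalent to nested ones.
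\keywords{Schema Mappings \and Nested Dependencies \and Finite Model Theory}
\end{abstract}

\section{Introduction}
A schema mapping is a relation between the instances of a source schema and those of a target schema, and it is the basic object of data exchange \cite{fkmp}. Mappings are usually written as \emph{source-to-target tuple-generating dependencies} (tgds). \emph{Nested tgds}, which come from the Clio system \cite{fuxman}, allow the conclusion of a dependency to contain further dependencies; \emph{second order tgds} \cite{fkpt} allow it to contain Skolem terms.

Tgds and nested tgds owe their usefulness to three properties: the mappings that they define are closed under target homomorphisms, admit universal solutions, and allow conjunctive query rewriting. Ten Cate and Kolaitis \cite{tck09,tck10} asked to what extent such properties determine a language. They characterized tgds, and their LAV and GAV fragments, by adding one condition to the three in each case, and they left the characterization of nested tgds as an open problem.

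Arenas, P\'erez, Reutter and Riveros \cite{aprr} showed that the three properties alone are not enough, since the more expressive \emph{plain} second order tgds also have them. Kolaitis, Pichler, Sallinger and Savenkov \cite{kpss} found further necessary conditions, and Hai and Quix \cite{haiquix} gave syntactic conditions under which a plain second order tgd can be rewritten into nested tgds. One necessary condition is evident: nested tgds are first order sentences. The question that remains is whether a \emph{first order definable} mapping with the three properties must be definable by nested tgds.

We prove that it must (Theorem \ref{thm:main}). The proof has two parts. Rossman's equi-rank preservation theorem \cite{rossman25}, applied once to the source and once to the target, shows that the mapping is defined by an infinite set of tgds of bounded tree-depth. We then show that every such set is equivalent to finitely many nested tgds. This gives a second characterization, which does not mention first order definability.

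The second part adapts an idea from Team Semantics. In his study of strongly first order dependencies, Galliani \cite[Corollary 3.3 and Lemma 3.11]{galliani25} exploits the fact that infinitely many tuples of one type, pairwise disjoint outside a finite set, can stand for any further tuple of that type over that set; compactness then yields a finite normal form. Here each such family of tuples becomes a universal quantifier, placed inside the scope of the existential quantifiers of a tgd. The new difficulty is that families found at different depths overlap and must all be used at once.

As a consequence, a plain second order tgd is equivalent to nested tgds exactly when it is first order definable, and exactly when it has \emph{bounded path length}. Thus this necessary condition from \cite{kpss} is also sufficient.

\section{Preliminaries}
\subsection*{Notation}
We fix a countably infinite set of \emph{values}. A \emph{schema} is a finite set of relation symbols of positive arity, and an \emph{instance} is a finite set of facts $R(\tuple a)$, where $\tuple a$ is a tuple of values. We write $\adom(I)$ for the set of values that occur in $I$. A \emph{homomorphism} $h: I \rightarrow I'$ is a map from $\adom(I)$ to $\adom(I')$ that sends facts to facts. It is \emph{over} a set $X$ if it is the identity on $X \cap \adom(I)$.

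We fix disjoint schemas $\Src$ (the source) and $\Tgt$ (the target). The letters $I$ and $A$ denote source instances, and $J$, $B$ and $U$ denote target instances. A sentence over $\Src \cup \Tgt$ is evaluated in a pair $(I,J)$ with its quantifiers ranging over all values. Implication and equivalence always refer to such finite pairs. Conjunctions and blocks of quantifiers may be empty. Other common conventions are discussed after Theorem \ref{thm:main}.

\subsection*{Schema Mappings}
\begin{defin}[Schema Mapping]
A schema mapping is a set $\M$ of pairs $(I,J)$ that is closed under bijective renamings of values. If $(I,J) \in \M$, then $J$ is a \emph{solution} for $I$. A solution for $I$ is \emph{universal} if it has a homomorphism over $\adom(I)$ to every solution for $I$. A set of sentences \emph{defines} $\M$ if $\M$ is the set of pairs that satisfy it, and $\M$ is \emph{first order definable} if a single first order sentence defines it.
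\end{defin}

The \emph{certain answers} of a target query on $I$ are the tuples that it returns on every solution for $I$.

\begin{defin}[Structural Properties \cite{tck09}]
A schema mapping $\M$
\begin{enumerate}
\item is \emph{closed under target homomorphisms} if $(I,J') \in \M$ whenever $(I,J) \in \M$ and there is a homomorphism $J \rightarrow J'$ over $\adom(I)$;
\item \emph{admits universal solutions} if every source instance has one;
\item \emph{allows conjunctive query rewriting} if for every conjunctive query $Q$ over $\Tgt$, of any arity $\geq 0$, some union of conjunctive queries over $\Src$ (with equalities) returns on every $I$ exactly the certain answers of $Q$;
\item \emph{reflects source homomorphisms} if, whenever $U$ and $U'$ are universal solutions for $I$ and $I'$ and $g: I \rightarrow I'$ is a homomorphism, some homomorphism $U \rightarrow U'$ agrees with $g$ on $\adom(I) \cap \adom(U)$.
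\end{enumerate}
We call 1--3 the \emph{three basic properties}.
\end{defin}

\begin{propo}[\cite{tck09}]
If $\M$ allows conjunctive query rewriting, then it reflects source homomorphisms.
\label{propo:reflect}
\end{propo}
\begin{proof}
Let $I$, $I'$, $U$, $U'$ and $g$ be as in the definition, and let $\tuple a$ list $\adom(I) \cap \adom(U)$. Read $U$ as a conjunctive query $Q$ with free variables $\tuple a$. By universality, $\tuple a$ is a certain answer of $Q$ on $I$. The rewriting of $Q$ is preserved by $g$, so $g(\tuple a)$ is a certain answer on $I'$. In particular, it is an answer on $U'$. \qed
\end{proof}

A \emph{tgd} is a sentence $\forall \tuple x(\alpha(\tuple x) \rightarrow \exists \tuple y\, \beta(\tuple x, \tuple y))$, where $\alpha$ is a conjunction of source atoms containing all of $\tuple x$ and $\beta$ is a conjunction of target atoms. Treating variables as values, we identify it with the pair $(A,B)$ of the sets of atoms of $\alpha$ and $\beta$. Thus $(I,J)$ satisfies $(A,B)$ if every homomorphism $A \rightarrow I$ agrees on $\adom(A) \cap \adom(B)$ with some homomorphism $B \rightarrow J$. In any pair $(A,B)$, the values of $B$ outside $\adom(A)$ are called \emph{nulls}.

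The model for our result is the following.
\begin{thm}[\cite{tck09}]
A schema mapping $\M$ is defined by finitely many tgds if and only if it has the three basic properties and there is an $n$ such that, whenever $(I,J) \notin \M$, we have $(I',J) \notin \M$ for some $I' \subseteq I$ with at most $n$ values.
\end{thm}

\subsection*{Nested Dependencies}
We use two disjoint sets of variables, \emph{source variables} ($x, z, \ldots$) and \emph{target variables} ($y, y_1, \ldots$).

\begin{defin}[Nested Tgds]
The \emph{nested formulas} are generated by
\[
\theta ::= T(\tuple w) \;\mid\; \theta_1 \wedge \ldots \wedge \theta_l \;\mid\; \exists y\, \theta \;\mid\; \forall \tuple x(\alpha \rightarrow \theta),
\]
where $T \in \Tgt$, $\tuple w$ is a tuple of variables of either kind, $y$ is a target variable, and $\alpha$ is a conjunction of source atoms in source variables in which all of $\tuple x$ occur. A \emph{nested tgd} is a nested formula without free variables. A mapping is \emph{nested} if it is defined by finitely many nested tgds.
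\end{defin}
Moving existential quantifiers out of conjunctions gives the usual shape $\forall \tuple x(\alpha \rightarrow \exists \tuple y(\chi_1 \wedge \ldots \wedge \chi_l))$, where each $\chi_i$ is a target atom or again has this shape \cite{tck09,kpss}. No equalities are allowed.

\begin{defin}[Plain SO Tgds \cite{aprr}]
A plain second order tgd is a sentence $\exists \tuple f \bigwedge_i \forall \tuple x_i(\varphi_i \rightarrow \psi_i)$ with finitely many \emph{rules} $\varphi_i \rightarrow \psi_i$. Here $\tuple f$ is a tuple of function symbols, $\varphi_i$ is a conjunction of source atoms whose variables are exactly $\tuple x_i$, and $\psi_i$ is a conjunction of target atoms. Each argument in $\psi_i$ is a variable of $\tuple x_i$ or a function symbol applied to such variables.
\end{defin}
For such a sentence, $\chase(I)$ consists of the atoms of $\psi_i(\tuple a)$ for all $i$ and $\tuple a$ with $I \models \varphi_i(\tuple a)$, distinct terms $f(a_1 \ldots a_k)$ being read as distinct nulls. Skolemization turns a finite set of nested tgds into an equivalent plain SO tgd.

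\begin{propo}[\cite{tck09,aprr}]
Every mapping defined by a plain SO tgd, and so every nested mapping, has the three basic properties. For a plain SO tgd, $\chase(I)$ is a universal solution for $I$.
\label{propo:basic}
\end{propo}

If $\M$ is closed under target homomorphisms and admits universal solutions, every $I$ has a smallest universal solution, its \emph{core solution}, which embeds over $\adom(I)$ in every universal solution \cite{fkp}. The \emph{Gaifman graph} of an instance or structure joins two elements if they occur in a common fact. The \emph{null graph} of $(A,B)$ is the Gaifman graph of $B$ restricted to the nulls. A mapping has \emph{bounded path length} if there is a bound on the length of the simple paths in the null graphs of its core solutions. Nested mappings have bounded path length, a fact used in \cite{kpss} to separate them from plain SO tgds.

\subsection*{Tree-Depth}
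An \emph{elimination forest} of a graph is a rooted forest on its vertices in which the ends of every edge lie on a common branch. Its \emph{height} is the largest number of vertices on a branch, and the \emph{tree-depth} of the graph is the least height of an elimination forest. The tree-depth of an instance or structure is that of its Gaifman graph. Every vertex counts as an ancestor of itself.

\begin{propo}[\cite{sparsity}, Chapter 6]
\begin{enumerate}
\item Tree-depth does not increase under taking minors.
\item A graph with no path on more than $\ell$ vertices has tree-depth at most $\ell$. A graph of tree-depth at most $d$ has no path on $2^d$ vertices.
\item In a finite relational signature there are, up to homomorphic equivalence, only finitely many finite structures of tree-depth at most $d$.
\end{enumerate}
\label{propo:td}
\end{propo}

\begin{defin}[Depth of a Tgd]
A tgd $(A,B)$ has depth at most $d$ if both $A$ and the null graph of $(A,B)$ have tree-depth at most $d$.
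\end{defin}
A tgd of small depth may have arbitrarily many variables. There is also no restriction on how the facts of $B$ connect the values of $A$ to each other or to the nulls.

\begin{thm}[Rossman \cite{rossman25}]
Let $\K$ be a class of finite structures in a finite relational signature. Suppose that $\K$ is closed under homomorphisms and is defined, among finite structures, by a first order sentence of quantifier rank at most $q$, where $q \geq 1$. Then $\K$ is defined by an existential positive sentence of quantifier rank at most $q$. Hence every $\A \in \K$ receives a homomorphism from some $\A_0 \in \K$ of tree-depth at most $q$.
\label{thm:hpt}
\end{thm}
For the last sentence, take the canonical structure of a primitive positive disjunct that holds in $\A$ \cite{rossman08}. Homomorphism preservation in the finite was first proved in \cite{rossman08}, and it is already used in \cite{tck09}. What matters here is that the bound does not depend on the signature.

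\section{First Order Definable Schema Mappings}
\subsection*{Some Properties}
In this subsection, $\M$ is closed under target homomorphisms, admits universal solutions and reflects source homomorphisms.

Let $U_A$ be a universal solution for $A$, and let $c$ be a map from a finite set $X \supseteq \adom(A)$ to values. We say that $J$ \emph{answers} $(A,c)$ if some homomorphism $U_A \rightarrow J$ agrees with $c$ on $\adom(A) \cap \adom(U_A)$. This does not depend on the choice of $U_A$, since any two choices map to each other over $\adom(A)$. If $X$ is disjoint from $\adom(J)$, let $\pi$ be the union of $c$ and the identity on $\adom(J)$, and put
\[
J^c = \{T(\tuple w) : \tuple w \text{ is a tuple over } X \cup \adom(J) \text{ and } T(\pi(\tuple w)) \in J\}.
\]

\begin{lem}
\begin{enumerate}
\item $(I,J) \in \M$ if and only if $J$ answers $(I, \mathrm{id})$.
\item If $g: A \rightarrow A'$ is a homomorphism and $J$ answers $(A',c)$, then $J$ answers $(A, c \circ g)$.
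\item Every pair in $\M$ satisfies the tgd $(A, U_A)$.
\item If $X \cap \adom(J) = \emptyset$, then $J$ answers $(A,c)$ if and only if $(A, J^c) \in \M$.
\end{enumerate}
\label{lem:answers}
\end{lem}
\begin{proof}
Item 1 follows from universality and closure under target homomorphisms. For item 2, compose a homomorphism $U_A \rightarrow U_{A'}$ that agrees with $g$ with the given homomorphism $U_{A'} \rightarrow J$. Item 3 follows from items 1 and 2.

For item 4, if $(A,J^c) \in \M$, compose a homomorphism $U_A \rightarrow J^c$ over $\adom(A)$ with $\pi$. Conversely, let $v: U_A \rightarrow J$ agree with $c$. Let $v'$ be the identity on the values of $A$ and agree with $v$ on the nulls. Then $\pi \circ v' = v$, so $v'$ is a homomorphism $U_A \rightarrow J^c$ over $\adom(A)$, and item 1 applies. \qed
\end{proof}

Next we observe that hard-wiring finitely many values into a sentence costs no quantifier rank. A \emph{filling} of a relation symbol from a set $C$ assigns elements of $C$ to some of its argument positions.

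\begin{lem}
Let $\Phi$ be a sentence over $\Src \cup \Tgt$ of quantifier rank at most $q$, let $C$ be a finite set of values, and let $L$ be a finite relational signature. Suppose that each finite $L$-structure $\A$, whose domain $D$ we take to be a set of values disjoint from $C$, is assigned a pair $\Gamma(\A)$ of instances with values in $D \cup C$. Suppose also that, for every filling from $C$ of a symbol of $\Src \cup \Tgt$, the tuples over $D$ that complete it to a fact of $\Gamma(\A)$ are defined in $\A$ by a quantifier-free formula independent of $\A$. Then some $L$-sentence of quantifier rank at most $q$ holds in $\A$ exactly when $\Gamma(\A) \models \Phi$.
\label{lem:wire}
\end{lem}
\begin{proof}
Add to $C$ another $q$ values that occur in no fact. By the Ehrenfeucht--Fra\"iss\'e game, restricting the quantifiers of $\Phi$ to $D \cup C$ does not change its truth value. Recursively replace each $\exists x\, \varphi(x)$ by $\exists x\, \varphi(x) \vee \bigvee_{c \in C} \varphi(c)$, where $x$ now ranges over $D$, and treat $\forall$ dually. Finally, replace each relational atom by its quantifier-free definition, and each equality that mentions an element of $C$ by its truth value. \qed
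\end{proof}

\begin{propo}
Let $\M$ be defined by a sentence of quantifier rank at most $q$, where $q \geq 1$. Then every $A$ has a universal solution whose null graph has tree-depth at most $q$.
\label{propo:target}
\end{propo}
\begin{proof}
Let $U$ be a universal solution for $A$. We may assume that it has at least one null. Put $C = \adom(A)$, and let $G$ be the set of facts of $U$ without nulls. Let $L$ contain a $k$-ary symbol $T_\rho$ for every $T \in \Tgt$ and every filling $\rho$ of $T$ from $C$ that leaves $k \geq 1$ positions open. For an $L$-structure $\B$, let $J(\B)$ consist of $G$ and of the facts obtained by completing each $\rho$ with the tuples of $T_\rho^{\B}$. Put
\[
\K = \{\B : (A, J(\B)) \in \M\}.
\]
A homomorphism $\B \rightarrow \B'$ induces a homomorphism $J(\B) \rightarrow J(\B')$ over $C$, so $\K$ is closed under homomorphisms. By Lemma \ref{lem:wire}, $\K$ is definable with quantifier rank at most $q$.

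Now $U = J(\B)$ for a structure $\B \in \K$ whose domain is the set of nulls of $U$. Theorem \ref{thm:hpt} gives $\B_0 \in \K$ of tree-depth at most $q$ with $\B_0 \rightarrow \B$. Then $J(\B_0)$ is a solution for $A$ that maps to $U$ over $C$, so it is universal. Its null graph is a subgraph of the Gaifman graph of $\B_0$. \qed
\end{proof}

\begin{propo}
Let $\M$ be defined by a sentence of quantifier rank at most $q$, where $q \geq 1$, and let $(I,J) \notin \M$. Then there are an $A$ of tree-depth at most $q$ and a homomorphism $c: A \rightarrow I$ such that $J$ does not answer $(A,c)$.
\label{propo:source}
\end{propo}
\begin{proof}
Let $L$ consist of $\Src$ and a unary symbol $P_a$, called a \emph{colour}, for each $a \in \adom(I)$. An $L$-structure \emph{clashes} if one of its elements has two colours. If $\A$ does not clash, let $c_\A$ send each element of colour $P_a$ to $a$, and let $A_\A$ be the set of those $\Src$-facts of $\A$ whose arguments are all coloured. Let $\K$ consist of the structures that clash, together with the other structures $\A$ for which $J$ does not answer $(A_\A, c_\A)$.

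The class $\K$ is closed under homomorphisms. Indeed, let $\A \in \K$ and $g: \A \rightarrow \A'$. If $\A'$ clashes, it is in $\K$. Otherwise neither structure clashes, $g$ restricts to a homomorphism $A_\A \rightarrow A_{\A'}$, and $c_{\A'} \circ g = c_\A$ on the coloured elements. Then $\A' \in \K$ by Lemma \ref{lem:answers}(2).

Moreover, $\K$ is definable with quantifier rank at most $q$. Clashing is expressed with rank one. By Lemma \ref{lem:answers}(4), a structure $\A$ that does not clash is in $\K$ exactly when $(A_\A, J^{c_\A}) \notin \M$. Whether a tuple is a fact of this pair depends only on its entries from $C = \adom(J)$ and on the colours and $\Src$-facts of its other entries. So Lemma \ref{lem:wire} applies, with the same quantifier-free formulas used to define $\Gamma$ on clashing structures.

Let $\A$ be a copy of $I$ in which the copy of each $a$ has colour $P_a$, together with one isolated uncoloured element. It does not clash, and $\A \in \K$ by Lemma \ref{lem:answers}(1,2). Theorem \ref{thm:hpt} gives $\A_0 \in \K$ of tree-depth at most $q$ and a homomorphism $g: \A_0 \rightarrow \A$. Then $\A_0$ does not clash either. Take $A = A_{\A_0}$, and let $c$ be the restriction of $c_{\A_0}$ to $\adom(A)$. There it equals $c_\A \circ g$, so it is a homomorphism to $I$. \qed
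\end{proof}

\begin{coro}
If $\M$ is defined by a sentence of quantifier rank at most $q$, where $q \geq 1$, then it is defined by a set of tgds of depth at most $q$.
\label{coro:depth}
\end{coro}
\begin{proof}
Take the tgds $(A,U_A)$, where $A$ has tree-depth at most $q$ and $U_A$ is given by Proposition \ref{propo:target}. Every pair in $\M$ satisfies them by Lemma \ref{lem:answers}(3), and every other pair violates one of them by Proposition \ref{propo:source}. \qed
\end{proof}

\subsection*{Limits of Dependencies}
We now set $\M$ aside and study sequences of tgds of bounded depth. The simplest example is the sequence
\[
\forall x_1 \ldots x_n \Big(\bigwedge_{i \leq n} S(x_i) \rightarrow \exists y \bigwedge_{i \leq n} T(y,x_i)\Big), \qquad n \geq 1.
\]
It is equivalent to the nested tgd $\forall z(S(z) \rightarrow \exists y \forall x (S(x) \rightarrow T(y,x)))$, because for large $n$ the variables $x_i$ can be sent onto all of the finite relation $S$. In general we have to build a homomorphism from the premise that is ``onto'' in this sense for many families of tuples at once. We build it by finite approximations, in the manner of model-theoretic forcing \cite{barwiserobinson}.

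Fix $d$, source instances $A_1, A_2, \ldots$, and an elimination forest of height at most $d$ for each $A_n$. Fix also a nonprincipal ultrafilter $\UU$ on the positive integers. ``For almost all $n$'' means for all $n$ in some member of $\UU$, and sequences need only be defined for almost all $n$. Let $A^*$ be the ultraproduct of the sets $\adom(A_n)$, and fix a representing sequence $(a_n)$ for each $a \in A^*$. The notation extends to tuples $\tuple a_n$ and finite sets $X_n$. On any finite subset of $A^*$, the map $a \mapsto a_n$ is injective for almost all $n$.

We call $a$ an \emph{ancestor} of $b$ if $a_n$ is an ancestor of $b_n$ for almost all $n$. In that case $a_n$ is the $i$-th ancestor of $b_n$ for a single $i < d$ and almost all $n$, so $b$ has at most $d$ ancestors. A finite set $X \subseteq A^*$ is \emph{closed} if it contains the ancestors of its elements; then $X_n$ contains the ancestors of its elements for almost all $n$. Every finite set is contained in a closed one. A tuple is \emph{closed} if it lists a closed set without repetitions.

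\begin{defin}[Conditions]
Let $I$ be a source instance. An \emph{$I$-condition} is a map $p$ from a closed set to $\adom(I)$ such that, for almost all $n$, the map $p_n: a_n \mapsto p(a)$ extends to a homomorphism $A_n \rightarrow I$.
\end{defin}

\begin{lem}
\begin{enumerate}
\item Every $I$-condition extends to one whose domain contains any given finite subset of $A^*$.
\item If two $I$-conditions agree on the intersection of their domains, their union is an $I$-condition.
\end{enumerate}
\label{lem:amalg}
\end{lem}
\begin{proof}
For item 1, choose homomorphisms $h_n \supseteq p_n$. Since $\adom(I)$ is finite, for each $a \in A^*$ the value $h_n(a_n)$ is the same for almost all $n$. Use these values on a closed set that contains $\dom(p)$ and the given set.

For item 2, let $p$ and $p'$ have domains $X$ and $X'$. For almost all $n$, the sets $X_n$ and $X'_n$ are closed under ancestors, and there are homomorphisms $h \supseteq p_n$ and $h' \supseteq p'_n$ that agree on $X_n \cap X'_n$. Put
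\[
h''(v) = \begin{cases} h'(v) & \text{if } v \text{ has an ancestor in } X'_n \setminus X_n;\\ h(v) & \text{otherwise.}\end{cases}
\]
Then $h''$ extends both $p_n$ and $p'_n$. The values of a fact of $A_n$ lie on one branch. If none of them has an ancestor in $X'_n \setminus X_n$, then $h'' = h$ on the fact. Otherwise, let $u$ be the element of $X'_n \setminus X_n$ on that branch that is nearest to the root. On $u$ and its descendants we have $h'' = h'$. The proper ancestors of $u$ lie in $X_n \cap X'_n$, where $h'' = h = h'$. So $h'' = h'$ on the fact. In both cases the fact is mapped into $I$. \qed
\end{proof}

Let $\tuple a$ be a closed tuple of length $m$. Mark the entries of $\tuple a_n$ in $A_n$ by $m$ new unary symbols. By Proposition \ref{propo:td}(3), almost all of these marked instances lie in one of finitely many classes of homomorphic equivalence. Fix once and for all, for each class that arises, a member whose marked values are distinct. Write its $\Src$-facts as a conjunction $\alpha(\tuple x, \tuple z)$, with $\tuple x$ standing for the marked values and $\tuple z$ for the others. We call this $\alpha$ the \emph{type} of $\tuple a$. There are finitely many types for each $m$, and every variable of $\tuple x \tuple z$ occurs in $\alpha$. For almost all $n$, the following holds for all $I$ and $\tuple e$:
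\begin{equation}
I \models \exists \tuple z\, \alpha(\tuple e, \tuple z) \iff \tuple a_n \mapsto \tuple e \text{ extends to a homomorphism } A_n \rightarrow I.
\label{eq:type}
\end{equation}
In particular, $\tuple a \mapsto \tuple e$ is an $I$-condition exactly when $I \models \exists \tuple z\, \alpha(\tuple e, \tuple z)$.

We now turn to conclusions, in which the values of $A_n$ serve as free variables. An \emph{$(e,j)$-formula over $A_n$} is a finite conjunction of \emph{$(e,j)$-components}. An $(e,j)$-component is either a target atom with arguments in $\adom(A_n) \cup \{y_1 \ldots y_j\}$ or, if $e > 0$, a formula $\exists y_{j+1}\, \beta$ where $\beta$ is an $(e-1,j+1)$-formula over $A_n$. The conclusion of a tgd $(A_n,B_n)$ of depth at most $d$ is equivalent to a $(d,0)$-formula: quantify the nulls along an elimination forest, and place each fact at its deepest null.

Write $\tuple y = y_1 \ldots y_j$. A \emph{parametrized formula} is a nested formula $\theta(\tuple a; \tuple y)$ whose free source variables have been replaced by elements of $A^*$. We write $\theta^{(n)}$ for $\theta(\tuple a_n; \tuple y)$. For formulas $\varphi$ and $\psi$ with free variables in $\adom(A_n) \cup \{y_1 \ldots y_j\}$, we write $\varphi \models_n \psi$ if
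\[
(I,J) \models \varphi[h, \tuple b] \;\Rightarrow\; (I,J) \models \psi[h, \tuple b]
\]
for all pairs $(I,J)$, homomorphisms $h: A_n \rightarrow I$ and tuples of values $\tuple b$. This relation is transitive.

\begin{defin}[Limits]
Let each $\beta_n$ be an $(e,j)$-formula over $A_n$, and let $\theta(\tuple a; \tuple y)$ be a parametrized formula.
\begin{enumerate}
\item $\theta$ \emph{bounds} $(\beta_n)$ if $\theta^{(n)} \models_n \beta_n$ for almost all $n$.
\item An $I$-condition $p$ \emph{secures} $\theta$ in $(I,J)$ if its domain contains $\tuple a$ and, for almost all $n$, all homomorphisms $h: A_n \rightarrow I$ extending $p_n$ and all $\tuple b$,
\[
J \models \beta_n[h, \tuple b] \;\Rightarrow\; (I,J) \models \theta(p(\tuple a); \tuple b).
\]
\item $\theta$ is \emph{generic} for $(\beta_n)$ if, for all $(I,J)$, every $I$-condition extends to one that secures $\theta$ in $(I,J)$.
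\item $\theta$ is a \emph{limit} of $(\beta_n)$ if it bounds $(\beta_n)$ and is generic for it.
\end{enumerate}
\end{defin}
Any extension of a condition that secures $\theta$ also secures it. Hence a finite conjunction of generic formulas is generic. By Lemma \ref{lem:amalg}(1), adding unused parameters affects neither bounding nor genericity, so we may take $\tuple a$ to be closed.

The next lemma is a form of the sunflower lemma \cite{erdosrado}. Let $G$ be any set of $m$-tuples over $A^*$, and let $\kappa$ be a partial map from $\{1 \ldots m\}$ to $A^*$. A tuple $\tuple a$ \emph{extends} $\kappa$ if its $i$-th entry is $\kappa(i)$ for all $i \in \dom(\kappa)$. We call $\kappa$ a \emph{kernel} of $G$ if, for every finite $Z \subseteq A^*$, some $\tuple a \in G$ extends $\kappa$ and has no entry in $Z$ at the positions outside $\dom(\kappa)$.

\begin{lem}
There is a finite set of kernels of $G$ such that every tuple in $G$ extends one of them.
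\label{lem:kernels}
\end{lem}
\begin{proof}
We show, by downward induction on $|\dom(\kappa)|$, that finitely many kernels suffice for the tuples of $G$ that extend $\kappa$. If $\kappa$ is a kernel, it suffices by itself. Otherwise there is a finite $Z$ such that each of these tuples extends one of the finitely many maps $\kappa \cup \{i \mapsto z\}$, with $i \notin \dom(\kappa)$ and $z \in Z$. Apply the induction hypothesis to those maps; if $\kappa$ is total there are none, and no tuple of $G$ extends $\kappa$. The lemma is the case $\kappa = \emptyset$. \qed
\end{proof}

We can now replace all the generic instances of a formula by a single generic formula.

\begin{propo}
Let each $\beta_n$ be an $(e,j)$-formula over $A_n$, and let $\theta(\tuple x; \tuple y)$ be a nested formula, where $\tuple x = x_1 \ldots x_m$. Let $G$ be the set of closed $m$-tuples $\tuple a$ for which $\theta(\tuple a; \tuple y)$ is generic for $(\beta_n)$. Then there is a parametrized formula $\widehat\theta$ such that
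\begin{enumerate}
\item $\widehat\theta$ is generic for $(\beta_n)$;
\item for each $\tuple a \in G$, we have $\widehat\theta^{(n)} \models_n \theta(\tuple a_n; \tuple y)$ for almost all $n$.
\end{enumerate}
\label{propo:hat}
\end{propo}
\begin{proof}
For each of the finitely many types $\alpha(\tuple x, \tuple z)$, let $G_\alpha$ be the set of tuples of $G$ of type $\alpha$, and take finitely many kernels of $G_\alpha$ as in Lemma \ref{lem:kernels}. For such a kernel $\kappa$, let $\tuple x'$ list the variables $x_i$ with $i \notin \dom(\kappa)$. Let $\theta_{\alpha,\kappa}$ be obtained from
\[
\forall \tuple x' \tuple z\, \big(\alpha(\tuple x, \tuple z) \rightarrow \theta(\tuple x; \tuple y)\big)
\]
by substituting $\kappa(i)$ for $x_i$, for each $i \in \dom(\kappa)$. Let $\widehat\theta$ be the conjunction of all these formulas.

For item 2, let $\tuple a \in G_\alpha$ extend the kernel $\kappa$. By (\ref{eq:type}), for almost all $n$ every homomorphism $h: A_n \rightarrow I$ satisfies $I \models \exists \tuple z\, \alpha(h(\tuple a_n), \tuple z)$. So we can instantiate $\tuple x'$ in $\theta_{\alpha,\kappa}^{(n)}$ by the corresponding entries of $h(\tuple a_n)$.

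For item 1, it is enough to show that each $\theta_{\alpha,\kappa}$ is generic. Fix $(I,J)$ and an $I$-condition $p$. By Lemma \ref{lem:amalg}(1), we may assume that $\dom(p)$ contains the range of $\kappa$. Let $\tuple e^1 \ldots \tuple e^s$ be all the tuples $\tuple e$ such that $I \models \exists \tuple z\, \alpha(\tuple e, \tuple z)$ and $e_i = p(\kappa(i))$ for $i \in \dom(\kappa)$. There are finitely many, as their entries lie in $\adom(I)$. We build conditions $p = p^0 \subseteq p^1 \subseteq \ldots \subseteq p^s$.

Given $p^{t-1}$, use the fact that $\kappa$ is a kernel to choose $\tuple a \in G_\alpha$ that extends $\kappa$ and whose other entries lie outside $\dom(p^{t-1})$. By (\ref{eq:type}), the map $\tuple a \mapsto \tuple e^t$ is an $I$-condition. Its domain meets that of $p^{t-1}$ only in the range of $\kappa$, and there the two agree. Their union is therefore an $I$-condition, by Lemma \ref{lem:amalg}(2). Since $\tuple a \in G$, this union extends to a condition $p^t$ that secures $\theta(\tuple a; \tuple y)$. Note that $p^t(\tuple a) = \tuple e^t$.

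Now, for almost all $n$, every homomorphism $h \supseteq p^s_n$ and every $\tuple b$ with $J \models \beta_n[h, \tuple b]$ satisfy $(I,J) \models \theta(\tuple e^t; \tuple b)$ for all $t = 1 \ldots s$. This says that $p^s$ secures $\theta_{\alpha,\kappa}$. \qed
\end{proof}

\begin{propo}
For all $e$ and $j$, every sequence $(\beta_n)$ of $(e,j)$-formulas over the instances $A_n$ has a limit.
\label{propo:limit}
\end{propo}
\begin{proof}
We use induction on $e$, for all $j$ at once. First we show that every sequence $(\gamma_n)$ of $(e,j)$-\emph{components} has a limit. One of two cases holds for almost all $n$.
\begin{itemize}
\item $\gamma_n$ is an atom. For almost all $n$, these atoms have the same relation symbol and the same target variables in the same positions. Each remaining position determines an element of $A^*$. The atom $\theta$ with these parameters satisfies $\theta^{(n)} = \gamma_n$ for almost all $n$. It bounds $(\gamma_n)$, and any condition whose domain contains its parameters secures it.
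\item $\gamma_n = \exists y_{j+1}\, \beta'_n$. By induction, $(\beta'_n)$ has a limit $\theta$. Then $\exists y_{j+1}\, \theta$ bounds $(\gamma_n)$. A condition that secures $\theta$ for $(\beta'_n)$ does so for all values of $y_{j+1}$ simultaneously, so it secures $\exists y_{j+1}\, \theta$ for $(\gamma_n)$.
\end{itemize}

Now consider $(\beta_n)$. Enumerate as $\theta_1(\tuple x_1; \tuple y), \theta_2(\tuple x_2; \tuple y), \ldots$ all nested formulas with free target variables among $\tuple y$, each taken with every list $\tuple x_i$ of distinct source variables that includes its free ones. Let $\widehat\theta_i$ be given by Proposition \ref{propo:hat} for $(\beta_n)$ and $\theta_i$, and put
\[
\xi_m = \widehat\theta_1 \wedge \ldots \wedge \widehat\theta_m.
\]
Each $\xi_m$ is generic for $(\beta_n)$. It remains to show that one of them bounds $(\beta_n)$.

Suppose not. Then $N_m = \{n : \xi_m^{(n)} \not\models_n \beta_n\}$ belongs to $\UU$ for every $m$. For $n \in N_1$, let $m(n)$ be the largest $m \leq n$ with $n \in N_m$, and choose a component $\gamma_n$ of $\beta_n$ such that $\xi_{m(n)}^{(n)} \not\models_n \gamma_n$. If $n \in N_m$ and $n \geq m$, then $m(n) \geq m$, so $\xi_{m(n)}$ contains every conjunct of $\xi_m$. Hence
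\begin{equation}
\text{for every } m, \quad \xi_m^{(n)} \not\models_n \gamma_n \text{ for almost all } n.
\label{eq:diag}
\end{equation}
By the first part of the proof, $(\gamma_n)$ has a limit, which we can write as $\theta_i(\tuple a; \tuple y)$ with $\tuple a$ closed. This formula is generic for $(\gamma_n)$. Since $\beta_n$ implies $\gamma_n$, it is generic for $(\beta_n)$ as well. So Proposition \ref{propo:hat}(2) applies to $\tuple a$, and for almost all $n$
\[
\xi_i^{(n)} \;\models_n\; \widehat\theta_i^{(n)} \;\models_n\; \theta_i(\tuple a_n; \tuple y) \;\models_n\; \gamma_n.
\]
This contradicts (\ref{eq:diag}). \qed
\end{proof}

\begin{coro}
Let $\tau_1, \tau_2, \ldots$ be tgds of depth at most $d$. Then some nested tgd $\sigma$ is implied by $\{\tau_n : n \geq 1\}$ and implies $\tau_n$ for infinitely many $n$.
\label{coro:limit}
\end{coro}
\begin{proof}
Let $A_n$ be the premise of $\tau_n$, and write its conclusion as a $(d,0)$-formula $\beta_n$. Let $\theta(\tuple a)$ be a limit of $(\beta_n)$, with $\tuple a$ closed and of type $\alpha$. Put
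\[
\sigma = \forall \tuple x \tuple z\, \big(\alpha(\tuple x, \tuple z) \rightarrow \theta(\tuple x)\big).
\]
Take any $n$ for which (\ref{eq:type}) holds and $\theta^{(n)} \models_n \beta_n$; there are infinitely many. If $(I,J) \models \sigma$ and $h: A_n \rightarrow I$ is a homomorphism, then $(I,J) \models \theta(h(\tuple a_n))$, and so $J \models \beta_n[h]$. Thus $\sigma$ implies $\tau_n$.

Conversely, let $(I,J)$ satisfy every $\tau_n$, and let $I \models \exists \tuple z\, \alpha(\tuple e, \tuple z)$. Then $\tuple a \mapsto \tuple e$ is an $I$-condition, and it extends to a condition $p$ that secures $\theta$ in $(I,J)$. For almost all $n$ there is a homomorphism $h: A_n \rightarrow I$ extending $p_n$, and $J \models \beta_n[h]$ because $\tau_n$ holds. Hence $(I,J) \models \theta(\tuple e)$. \qed
\end{proof}

\subsection*{The Characterization}
\begin{thm}
Every set $\Sigma$ of tgds of depth at most $d$ is equivalent to a finite set of nested tgds.
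\label{thm:basis}
\end{thm}
\begin{proof}
Enumerate the nested tgds implied by $\Sigma$ as $\sigma_1, \sigma_2, \ldots$. Suppose that no set $\{\sigma_1 \ldots \sigma_n\}$ implies $\Sigma$, and choose for each $n$ some $\tau_n \in \Sigma$ that it does not imply. The nested tgd given by Corollary \ref{coro:limit} is implied by $\Sigma$, so it is $\sigma_i$ for some $i$. But it implies $\tau_n$ for some $n \geq i$, contrary to the choice of $\tau_n$. \qed
\end{proof}

\begin{thm}
For a schema mapping $\M$, the following are equivalent:
\begin{enumerate}
\item $\M$ is defined by finitely many nested tgds;
\item $\M$ is first order definable, is closed under target homomorphisms, admits universal solutions and allows conjunctive query rewriting;
\item $\M$ is first order definable, is closed under target homomorphisms, admits universal solutions and reflects source homomorphisms;
\item for some $d$, $\M$ is defined by a possibly infinite set of tgds of depth at most $d$.
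\end{enumerate}
\label{thm:main}
\end{thm}
\begin{proof}\leavevmode
\begin{description}
\item[1. $\rightarrow$ 2.] A finite conjunction of nested tgds is a first order sentence, and Proposition \ref{propo:basic} gives the other properties.
\item[2. $\rightarrow$ 3.] By Proposition \ref{propo:reflect}.
\item[3. $\rightarrow$ 4.] By Corollary \ref{coro:depth}.
\item[4. $\rightarrow$ 1.] By Theorem \ref{thm:basis}. \qed
\end{description}
\end{proof}

The theorem carries over to the other usual conventions. Suppose that conjunctive queries and premises must contain an atom. Then rewritability forces $(\emptyset,\emptyset) \in \M$, since otherwise the Boolean query given by a universal solution for $\emptyset$ would be certain on $\emptyset$. Each nested tgd $\sigma$ can then be replaced by the sentences $\forall \tuple z(R(\tuple z) \rightarrow \sigma)$ for $R \in \Src$, and inner empty premises can be omitted. Nested tgds of this form have the same meaning under active domain semantics, and any sentence read under that semantics can be relativized to give a sentence in our sense. Finally, if values are split into constants and labelled nulls as in \cite{fkmp}, we pass between the two settings by renaming the values of $I$ as constants and all other values as nulls.

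\begin{coro}
Let $\M$ be defined by a plain SO tgd. Then the following are equivalent:
\begin{enumerate}
\item $\M$ is nested;
\item $\M$ is first order definable;
\item $\M$ has bounded path length.
\end{enumerate}
\label{coro:plain}
\end{coro}
\begin{proof}
By Propositions \ref{propo:basic} and \ref{propo:reflect}, the results of the first subsection apply to $\M$. Clearly 1 implies 2. Propositions \ref{propo:target} and \ref{propo:td}(2) show that 2 implies 3, since the core solution embeds in every universal solution.

Assume 3, so that the null graphs of core solutions have tree-depth at most some $\ell$. Let $r \geq 1$ bound the arities of the function symbols, and let $v$ bound the number of variables in a rule. Given $(I,J) \notin \M$, we find a tgd of depth at most $r\ell + v$ that holds throughout $\M$ and fails in $(I,J)$. By Theorem \ref{thm:basis}, this proves 1.

Let $U \subseteq \chase(I)$ be the core solution for $I$. For each fact $F \in U$, choose a rule with premise $\varphi_F$, an atom $\chi_F$ of its conclusion, and an assignment $s_F$ that satisfies $\varphi_F$ in $I$ and turns $\chi_F$ into $F$. Rename variables so that these rules use pairwise disjoint sets $V_F$. For each null $\nu = f(a_1 \ldots a_k)$ of $U$, take new variables $u_{\nu,1} \ldots u_{\nu,k}$. Whenever $s_F$ turns a term $f(x_1 \ldots x_k)$ of $\chi_F$ into $\nu$, identify $x_t$ with $u_{\nu,t}$ for all $t$. Write $[x]$ for the class of $x$ in the resulting equivalence relation, and regard the classes as new values.

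Let $A$ consist of the atoms of all the $\varphi_F$, with each $x$ replaced by $[x]$. Let $B$ consist of the atoms $\chi_F$, with each variable argument $x$ replaced by $[x]$ and each function term replaced by the null that it produces under $s_F$.
\begin{itemize}
\item \emph{The tgd $(A,B)$ holds throughout $\M$.} Sending each null $\nu = f(a_1 \ldots a_k)$ to $f([u_{\nu,1}] \ldots [u_{\nu,k}])$ gives a homomorphism $B \rightarrow \chase(A)$ over $\adom(A)$. Now apply Lemma \ref{lem:answers}(3).
\item \emph{It fails in $(I,J)$.} The assignments $s_F$ agree on identified variables, so they induce a homomorphism $g: A \rightarrow I$. If a homomorphism $B \rightarrow J$ agreed with $g$, its restriction to the nulls would define a homomorphism $U \rightarrow J$ over $\adom(I)$. This would give $(I,J) \in \M$.
\item \emph{It has depth at most $r\ell + v$.} Its null graph is that of $(I,U)$. Take an elimination forest of this graph of height at most $\ell$, and replace each null $\nu$ by the chain of its variables $u_{\nu,t}$. For each $F$, the nulls of $F$ lie on one branch; attach $V_F$ as a chain below all of their variables, or as a new tree if they have none. The resulting forest has height at most $r\ell + v$. Let $H$ be the graph that joins any two variables on a common branch. Each $V_F$ is a clique of $H$, and each identification contracts an edge of $H$. So the Gaifman graph of $A$ is a minor of $H$, and Proposition \ref{propo:td}(1) applies. \qed
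\end{itemize}
\end{proof}

Both bounds in the definition of depth are needed in Theorem \ref{thm:basis}. For the conclusions, consider the plain SO tgd
\[
\exists f g\, \forall x x' \big(S(x) \wedge S(x') \rightarrow T(f(x), g(x'), x, x')\big).
\]
It is equivalent to the set of tgds $(A, \chase(A))$, whose premises have tree-depth at most one. Each $\chase(A)$ is a core solution, because a fact is determined by its last two arguments, and its null graph is complete bipartite. So this mapping is not nested, by Corollary \ref{coro:plain}. For the premises we have the following, which also shows that no countable language, not even that of plain SO tgds, is characterized by the three basic properties alone.

\begin{propo}
Over a binary source symbol $E$ and a binary target symbol $T$, there are continuum many mappings that have the three basic properties and are defined by tgds with one null each.
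\end{propo}
\begin{proof}
For an infinite set $N \subseteq \{2,3,\ldots\}$, let $\M_N$ be defined by the tgds
\[
\tau_n = \forall x_1 \ldots x_n \Big(\bigwedge_{i \neq j} E(x_i,x_j) \rightarrow \exists y \bigwedge_i T(y,x_i)\Big), \qquad n \in N.
\]
It is closed under target homomorphisms. Call $Z \subseteq \adom(I)$ an \emph{$n$-image} if it is the image of a homomorphism from the loopless clique $K_n$ to $I$. A universal solution $U_N(I)$ has one null $y_Z$ for each $Z$ that is an $n$-image for some $n \in N$, and the facts $T(y_Z,a)$ for $a \in Z$.

Let $Q$ be a conjunctive query with $m$ variables, and choose $n_0 \in N$ with $n_0 \geq m$. For $n \geq n_0$, any $m$ or fewer elements of an $n$-image lie in an $n_0$-image. So every match of $Q$ in $U_N(I)$ can be changed, on the nulls only, into one that uses only $n$-images with $n \in N$ and $n \leq n_0$. Hence $Q$ has the same certain answers as under the finite set $\{\tau_n : n \in N, n \leq n_0\}$, and it is rewritable by Proposition \ref{propo:basic}.

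Finally, if $n \in N \setminus N'$, then $(K_n, U_{N'}(K_n))$ belongs to $\M_{N'}$ and violates $\tau_n$. So the mappings $\M_N$ are pairwise distinct. \qed
\end{proof}

\section{Conclusions and Further Work}
Nested tgds define exactly the first order definable schema mappings that have the three basic properties. They also define exactly the mappings axiomatizable by tgds of bounded depth. Within the plain SO tgds, bounded path length is a complete test for being nested.

Our proof is not effective. Corollary \ref{coro:depth} bounds the depth by the quantifier rank, but Theorem \ref{thm:basis} gives no bound on the size of the nested tgds. Indeed, no bound in terms of the depth alone exists, since there are infinitely many inequivalent tgds of depth one. We do not know whether the nested tgds can be computed from a first order definition.

It would also be interesting to drop the assumption of universal solutions, and to ask for a preservation theorem for nested dependencies with disjunctions in their conclusions. Proposition \ref{propo:limit} handles only conjunction and existential quantification, so this would need a further argument. A structural characterization of plain SO tgds is another natural goal; by the last proposition, it must involve more than the three basic properties.

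\end{document}
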